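\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Jac}{Jac}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\leg}[1]{\left(\tfrac{#1}{p}\right)}

\title{Theta Constants and Maximal Curves of Genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a curve of genus 4 attaining the Hasse--Weil bound over $\FF_{p^2}$ for every prime $p$ outside a set of density $1/48$, and a superspecial curve of genus 4 for every $p$ outside a set of density $1/72$. Outside six residue classes modulo 840, the curves are explicit for all $p>7$. They come from a relation among four quotients of theta constants that makes a product of elliptic curves isogenous to a Jacobian, and from a factorization of Cartier--Manin matrices. The remaining curves come from Shimura curves of Mumford type. Existence for all $p>7$ is not settled.
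\end{abstract}

\maketitle

\section{Introduction}

The Schottky problem has an arithmetic side: one fixes an isogeny class of abelian varieties over a finite field and asks whether it contains a Jacobian. The best known instance concerns the Hasse--Weil bound. A curve $\calC$ of genus $g$ over $\FF_{p^2}$ is \emph{maximal} if
$$\#\calC(\FF_{p^2})=p^2+1+2gp,$$
that is, if Frobenius acts on $\Jac(\calC)$ as $-p$. All curves in this article are smooth, projective and geometrically connected. A maximal curve is \emph{superspecial}, which means that its Jacobian is geometrically isomorphic to a product of supersingular elliptic curves.

In genus at most 3 the Jacobians are dense in $\mathcal{A}_g$, and the existence of these curves is well understood. For instance, Ibukiyama \cite{Ibu} proved that there is a maximal curve of genus 3 over $\FF_{p^2}$ for every odd $p$. In genus 4 the Jacobians form a hypersurface, and there is no general reason for it to meet the finite set of superspecial points. The existence question in this genus goes back to Ekedahl \cite{Eke}.

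Ekedahl's bound excludes $p=2,3$, and Kudo and Harashita \cite{KH} excluded $p=7$. Kudo \cite{Kud} gave a maximal curve for each $p\equiv5\pmod 6$. Kudo, Harashita and Howe \cite{KHH} found superspecial curves by computer for $7<p<20000$, and Ohashi \cite{Oha} extended that range. These computations suggest existence for all $p>7$. The weaker statement that supersingular curves of genus 4 exist for all $p$ is a theorem of Kudo, Harashita and Senda \cite{KHS}.

Thomae-like formulas, such as the one of \c{C}elik \cite{Cel}, compute fourth powers of quotients of theta constants from a curve. We go in the opposite direction. We start from four such fourth powers in genus 1 and give a relation which produces a curve of genus 4. We then solve the relation in singular moduli. Finitely many curves with complex multiplication always miss the primes that split completely in their CM fields, so we also use one-parameter families.

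\begin{theorem}\label{main}
Let $p\geq5$ be a prime with $p\neq7$.
\begin{enumerate}
\item There is a maximal curve of genus $4$ over $\FF_{p^2}$ if
$$p\not\equiv 13,\ 157,\ 397,\ 493,\ 517,\ 733 \pmod{840}.$$
\item The same holds for all sufficiently large $p\equiv\pm1\pmod 7$.
\item There is a superspecial curve of genus $4$ in characteristic $p$ for all sufficiently large $p\equiv\pm1\pmod 9$.
\end{enumerate}
In particular, maximal curves of genus $4$ exist for all $p$ outside a set of density $1/48$, and superspecial ones for all $p$ outside a set of density $1/72$.
\end{theorem}

Let $N_q(4)$ be the largest number of rational points on a curve of genus 4 over $\FF_q$. For the primes in (1) and (2) we obtain $N_q(4)=q+1+8\sqrt q$ whenever $q=p^{2e}$ with $e$ odd. The theorem falls short of the expected statement for all $p>7$. Question~\ref{que} describes a single curve in characteristic zero whose existence would close the gap for large $p$.

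Section~\ref{background} collects the facts we need on theta constants, singular moduli and supersingular curves. In Section~\ref{construction} we give three constructions. In Section~\ref{applying} we apply them to prove Theorem~\ref{main}, and we carry out an explicit computation for $p=37$.

\section{Theta Constants and Supersingular Curves}\label{background}

In this section we fix notation and state the results that we quote.

\subsection{Theta constants in genus 1}

For $\lambda\neq0,1$ and $c\neq0$ in a field of characteristic different from 2, put
$$E_\lambda^{c}:\quad cy^2=x(x-1)(x-\lambda),\qquad E_\lambda=E_\lambda^1.$$
Let $k(\tau)=\vartheta_{10}(\tau)^2/\vartheta_{00}(\tau)^2$. Thomae's formula in genus 1 says that $\CC/(\ZZ+\tau\ZZ)$ is isomorphic to $E_\lambda$ with $\lambda=k(\tau)^2$. Over an algebraically closed field, $E_\lambda\cong E_{1/\lambda}$. By Landen's transformation, $E_{k^2}$ is 2-isogenous to $E_{l^2}$ for $l=(1-k)/(1+k)$.

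We set $w(m)=(m^{-1}-m)/2$. Then $w(-m)=w(1/m)=-w(m)$ and $1-m^2=2m\,w(m)$. For $k$ and $l$ as above and $w=w(k)$, a direct computation gives
\begin{equation}\label{landen}
w(l)=\frac1w,\qquad kl+\frac1{kl}=2\Big(w+\frac1w\Big)+2,\qquad \frac lk+\frac kl=2\Big(w+\frac1w\Big)-2 .
\end{equation}

\subsection{Singular moduli}

For a positive integer $n$, let
$$k_n=k(\sqrt{-n})\in(0,1),\qquad l_n=\frac{1-k_n}{1+k_n},\qquad w_n=w(k_n).$$
The curves $E_\lambda$ with $\lambda=k_n^{\pm2}$ or $l_n^{\pm2}$ have complex multiplication by $\QQ(\sqrt{-n})$. The number $w_n$ is the twelfth power of the Weber--Ramanujan class invariant $g_n$. We use the following classical values, see \cite[Table VI]{Web} and \cite[Chapter 34]{Ber}:
\begin{align*}
w_4&=2\sqrt2, & w_{10}&=9+4\sqrt5, & w_{30}&=(9+4\sqrt5)(19+6\sqrt{10}),\\
w_6&=3+2\sqrt2, & w_{18}&=49+20\sqrt6, & w_{42}&=(15+4\sqrt{14})(55+12\sqrt{21}).
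\end{align*}
Throughout, we write
$$\eta=1+\sqrt2,\qquad \varepsilon=2+\sqrt3,\qquad \delta=5+2\sqrt6 .$$

\begin{lemma}\label{moduli}
We have
\begin{gather*}
k_4=\eta^{-2},\qquad k_{18}=\eta^{-3}\varepsilon^{-2},\qquad k_6l_6=\varepsilon^{-2},\qquad l_6/k_6=\delta,\\
l_{10}/k_{10}=\eta^4,\qquad k_{30}l_{30}=\varepsilon^{-2}\delta^{-2},\qquad l_{42}/k_{42}=\eta^4\varepsilon^4 .
\end{gather*}
If $m$ is one of the numbers $k_n$, $l_n$ occurring here, then $m$ and $1-m^2$ are units at every place of odd residue characteristic.
\end{lemma}

\begin{proof}
The function $w$ is decreasing on $(0,1)$. The first two formulas follow from $\eta^2-\eta^{-2}=4\sqrt2$ and
$$(7+5\sqrt2)(7+4\sqrt3)-(5\sqrt2-7)(7-4\sqrt3)=2(49+20\sqrt6).$$
Since $w_n>1$, we have $k_n<l_n<1$. Hence \eqref{landen} determines $k_nl_n$ and $l_n/k_n$. For $n=6,10,30,42$, the values of $w_n+w_n^{-1}$ are
$$6,\qquad 18,\qquad 342+240\sqrt2,\qquad 1650+672\sqrt6 .$$
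For $z=\varepsilon^2,\ \delta,\ \eta^4,\ \varepsilon^2\delta^2,\ \eta^4\varepsilon^4$, the values of $z+z^{-1}$ are
$$14,\qquad 10,\qquad 34,\qquad 686+480\sqrt2,\qquad 3298+1344\sqrt6 .$$
Comparing the two lists gives the other five formulas. Finally, $w(m)$ is a unit or equals $2\sqrt2$. The last claim follows because $m$ is a root of $X^2+2w(m)X-1$ and $1-m^2=2m\,w(m)$.
\end{proof}

\subsection{Supersingular and superspecial curves}\label{facts}

Let $p$ be an odd prime. We use the following results.

\begin{enumerate}
\item[(a)] (Deuring \cite{Deu}) An elliptic curve with complex multiplication by $\QQ(\sqrt{-n})$ is supersingular at any place of good reduction above a prime $p$ with $\leg{-n}=-1$.
\item[(b)] (Auer--Top \cite{AT}) If $E_\lambda$ is supersingular, then $\lambda\in\FF_{p^2}$ and the Frobenius of $E_\lambda$ over $\FF_{p^2}$ is $(-1)^{(p-1)/2}p$.
\item[(c)] (Nygaard \cite{Nyg}, Oort \cite{Oor}) A curve is superspecial if and only if its Cartier operator vanishes on regular differentials. An abelian variety of dimension at least 2 is superspecial if and only if its $a$-number equals its dimension.
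\item[(d)] (Ekedahl \cite{Eke}) A superspecial curve has a model over $\FF_{p^2}$ whose Frobenius acts on the Jacobian as $p$ or as $-p$.
\end{enumerate}

In the situation of (b), all 4-torsion of $E_\lambda$ is rational. Thus $\lambda$ and $\lambda-1$ are squares in $\FF_{p^2}$. Moreover, $E^c_\lambda$ is maximal exactly when
\begin{equation}\label{sign}
c\text{ is a square and }p\equiv3\ (\mathrm{mod}\ 4),\quad\text{or}\quad c\text{ is a non-square and }p\equiv1\ (\mathrm{mod}\ 4).
\end{equation}
By (d) and a quadratic twist, a superspecial hyperelliptic curve has a maximal model.

\section{Construction of the Curves}\label{construction}

\subsection{A relation among four moduli}

Howe \cite{How} builds curves of genus 4 as biquadratic covers of the line, and Bruin and Kulkarni \cite{BK} describe the genus 4 Jacobians that are glued from two abelian surfaces along their 2-torsion. Here we use biquadratic covers of an elliptic curve. Relation \eqref{rel} below is a form of the classical addition theorem. We keep track of twists, since they decide whether the curve is maximal.

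\begin{proposition}\label{four}
Let $K$ be a field of characteristic different from $2$. Suppose that $\lambda_0,\dots,\lambda_3\in K\setminus\{0,1\}$ and $A\in K$ satisfy
\begin{equation}\label{rel}
\frac{\lambda_1\lambda_2\lambda_3}{\lambda_0}=A^2,\qquad
\frac{(1-\lambda_1)(1-\lambda_2)(1-\lambda_3)}{1-\lambda_0}=(1-A)^2,
\end{equation}
and that $\lambda_3\neq\lambda_0$ and $\lambda_3\neq A$. Put $c=\lambda_1+\lambda_2+\lambda_3-\lambda_0-2A$. Then $c\neq0$,
\begin{equation}\label{twist}
c\equiv\lambda_3(\lambda_3-1)(\lambda_3-\lambda_0)\pmod{K^{*2}},
\end{equation}
and there is a curve of genus $4$ over $K$ whose Jacobian is $K$-isogenous to $\prod_{i=0}^3E^c_{\lambda_i}$.
\end{proposition}

\begin{proof}
By \eqref{rel}, the left side of the following identity vanishes at $0$ and $1$. Its degree is at most 2, so
\begin{equation}\label{poly}
(x-\lambda_0)(x-A)^2-\prod_{i=1}^3(x-\lambda_i)=c\,x(x-1).
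\end{equation}
Setting $x=\lambda_3$ gives $c\neq0$ and \eqref{twist}. Setting $x=\lambda_i$ then shows that $\lambda_i\neq\lambda_0,A$ for $i=1,2,3$. It also shows that
$$P_i=(\lambda_i,y_i),\qquad y_i=(\lambda_i-\lambda_0)(\lambda_i-A)/c\neq0,$$
is a point of $E=E^c_{\lambda_0}$. Let $O$ be the origin of $E$ and let $T=(\lambda_0,0)$.

The function $cy-(x-\lambda_0)(x-A)$ has norm $\prod_{i=0}^3(x-\lambda_i)$ in $K(x)$, and it does not vanish at any $-P_i$. Its divisor is therefore $(T)+(P_1)+(P_2)+(P_3)-4(O)$. Hence
$$P_1+P_2+P_3=T .$$

The function $\phi_i=(x-\lambda_i)/(x-\lambda_0)$ has divisor $(P_i)+(-P_i)-2(T)$. Define
$$M_1=O,\qquad M_2=T-P_3,\qquad M_3=T+P_2,\qquad f_i(Z)=\phi_i(Z-M_i),$$
and put $Q_i=M_i+P_i$. With indices modulo 3 we have $Q_{i-1}=M_i-P_i$, so
$$\operatorname{div}(f_i)=(Q_i)+(Q_{i-1})-2(M_i+T).$$
The three points $Q_i$ are distinct because $2P_i\neq O$. Since $\sum Q_i=\sum(M_i+T)$ on $E$, we can write $f_1f_2f_3=\kappa h^2$ with $h\in K(E)^*$ and $\kappa\in K^*$.

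We claim that $\kappa$ is a square. We have $f_1(O)=1$. The formula
$$x(P+T)-\lambda_0=\frac{\lambda_0(\lambda_0-1)}{x(P)-\lambda_0}$$
gives
$$f_2(O)=f_3(O)=1-\frac{(\lambda_2-\lambda_0)(\lambda_3-\lambda_0)}{\lambda_0(\lambda_0-1)} .$$
This proves the claim if the common value is nonzero. If it is zero, then $P_3+T=\pm P_2$, and the sign is $+$ because $P_1\neq O$. In that case $f_2(Z)=\phi_2(Z+P_2)$ and $f_3(Z)=\phi_3(Z-P_3)$. The derivatives of these functions at $O$ along the invariant vector field $y\,\partial/\partial x$ are
$$\frac{y_2}{\lambda_2-\lambda_0}\qquad\text{and}\qquad\frac{-y_3}{\lambda_3-\lambda_0}.$$
They are nonzero, and they are equal because $P_2$, $-P_3$ and $T$ are collinear. So the leading coefficient of $f_1f_2f_3$ at $O$ is again a square, and the claim follows.

Let $\calC$ be the curve with function field $K(E)(\sqrt{f_1},\sqrt{f_2})$. It is a geometrically connected $(\ZZ/2)^2$-cover of $E$, branched exactly at $Q_1,Q_2,Q_3$. By Riemann--Hurwitz its genus is 4. By the claim, its three intermediate curves $D_i$ have function fields
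$$K(E)(\sqrt{f_i})\cong K(E)(\sqrt{\phi_i}).$$
The last field is biquadratic over $K(x)$. Its quadratic subfields are $K(E)$, the rational field $K(\sqrt{\phi_i})$, and the function field $K(x,y\sqrt{\phi_i})$ of $E^c_{\lambda_i}$. The Kani--Rosen relation \cite{KR} for the group $(\ZZ/2)^2$ gives
$$\Jac(D_i)\sim E\times E^c_{\lambda_i},\qquad \Jac(\calC)\times E^2\sim\prod_{i=1}^3\Jac(D_i)$$
over $K$. The proposition follows.
\end{proof}

\subsection{A family with quaternion symmetry}

For $t\neq\pm1$, consider the hyperelliptic curve of genus 4
$$\calC_t:\quad y^2=x(1-x^4)(1-2tx^2+x^4).$$
This is the quaternion family, which is known to give a Shimura curve; see Frediani, Ghigi and Penegini \cite{FGP}, and compare Lu and Zuo \cite{LZ}. That fact motivates the computation below but is not needed for it.

Define $a_n,b_n,d_n\in\ZZ[\tfrac12][t]$ by
\begin{gather*}
\sum a_nu^n=(1-2tu+u^2)^{-1/4},\qquad \sum b_nu^n=(1-2tu+u^2)^{-3/4},\\
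\sum d_nu^n=\big((1-u^2)(1-2tu+u^2)\big)^{-1/2}.
\end{gather*}
They are zero for $n<0$. The $a_n$ and $b_n$ are Gegenbauer polynomials, and the next lemma is a product formula of Clausen--Orr type.

\begin{lemma}\label{product}
Let $\gamma_n=4^n/\binom{2n}{n}$. For $n\geq0$ we have
$$d_{2n}=\gamma_na_nb_n,\qquad d_{2n-1}=\gamma_na_nb_{n-1}.$$
\end{lemma}

\begin{proof}
Differentiating the generating functions gives
\begin{gather}
2n\,a_n=(4n-3)t\,a_{n-1}-(2n-3)a_{n-2},\notag\\
2n\,b_n=(4n-1)t\,b_{n-1}-(2n-1)b_{n-2},\notag\\
(N+1)d_{N+1}-(2N+1)t\,d_N=(N-1)d_{N-3}-(2N-1)t\,d_{N-2}.\label{rec}
\end{gather}
The formulas hold for $d_0=1$ and $d_1=t$. It therefore suffices to check that the proposed products satisfy \eqref{rec} for $N\geq1$. We use $(2n-1)\gamma_n=2n\gamma_{n-1}$.

For $N=1$ both sides are zero. For $N=2n-1$ with $n\geq2$, the two sides are
$$\gamma_na_n\big(2n\,b_n-(4n-1)t\,b_{n-1}\big),\qquad \gamma_{n-1}b_{n-2}\big((2n-3)a_{n-2}-(4n-3)t\,a_{n-1}\big).$$
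Both equal $-2n\gamma_{n-1}a_nb_{n-2}$. For $N=2n$ with $n\geq1$, they are
$$\gamma_nb_n\big((2n+2)a_{n+1}-(4n+1)t\,a_n\big),\qquad \gamma_{n-1}a_{n-1}\big((2n-1)b_{n-2}-(4n-1)t\,b_{n-1}\big).$$
Both equal $-2n\gamma_{n-1}a_{n-1}b_n$.
\end{proof}

\begin{proposition}\label{quat}
Let $p>7$ be a prime. Put $H=a_n$ if $p=8n+1$, and $H=b_n$ if $p=8n+7$. Then $H$ modulo $p$ has degree $n\geq1$ and does not vanish at $\pm1$. For every root $t\in\overline{\FF}_p$ of $H$, the curve $\calC_t$ is superspecial.
\end{proposition}

\begin{proof}
Put $e=2n$ in the first case and $e=2n+1$ in the second. Then $e\equiv-1/4$, respectively $e\equiv-3/4$, modulo $p$. So the generating series of the $a_j$, respectively the $b_j$, agrees modulo $(p,u^p)$ with $(1-2tu+u^2)^e$. It follows that $H$ has leading coefficient $(-2)^n\binom en$, and that $H(\pm1)$ equals $\binom{2e}{n}$ up to sign. These numbers are nonzero modulo $p$. Since $(1-2tu+u^2)^e$ is palindromic, we also obtain
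\begin{equation}\label{pal}
a_{3n}\equiv a_n\quad(p=8n+1),\qquad b_{3n+2}\equiv b_n\quad(p=8n+7).
\end{equation}

Write $\calC_t$ as $y^2=f(x)$ and let $m=(p-1)/2$. The entries of the Cartier--Manin matrix are the coefficients of $x^{ip-j}$ in $f^m$ for $1\leq i,j\leq4$. Since $x^{10}f(1/x)=-f(x)$, the entries $(i,j)$ and $(5-i,5-j)$ agree up to sign. So we only need to consider $i=1,2$.

Only monomials $x^{m+2N}$ occur in $f^m$, and for $N<p$ the coefficient of $x^{m+2N}$ is $d_N$. The entries with $i=1,2$ that can be nonzero are therefore
\begin{align*}
&d_{2n-1},\ d_{2n},\ d_{6n-1},\ d_{6n} &&\text{if }p=8n+1,\\
&d_{2n},\ d_{2n+1},\ d_{6n+4},\ d_{6n+5} &&\text{if }p=8n+7.
\end{align*}
The constants $\gamma_j$ attached to them in Lemma~\ref{product} have $2j<p$, so they are $p$-integral. By that lemma and \eqref{pal}, all four entries are divisible by $H$ modulo $p$. We conclude by Section~\ref{facts}(c).
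\end{proof}

\subsection{Families of Mumford type}

We recall Mumford's construction \cite{Mum}. Let $F$ be a totally real cubic field. Let $D$ be a quaternion algebra over $F$ which is split at exactly one real place and whose corestriction to $\QQ$ is split. These data give families of abelian fourfolds $X\to S$ over compact Shimura curves, defined over number fields. We pass to a sufficiently high level. The de Rham cohomology and its Hodge subbundle then decompose over $\CC$ as
\begin{equation}\label{tensor}
\calH=\calV\otimes\calW,\qquad \mathrm{Fil}^1\calH=\calL\otimes\calW .
\end{equation}
Here $\calW$ is a unitary flat bundle of rank 4, and $\calV$ is the uniformizing flat bundle of rank 2, with trivial determinant. The line bundle $\calL\subset\calV$ has positive degree, and the connection induces an isomorphism $\calL\to(\calV/\calL)\otimes\Omega^1_S$.

The last step of the next proof follows Igusa's argument \cite{Igu} for the simplicity of the zeros of the Hasse invariant.

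\begin{proposition}\label{mumford}
Suppose that the geometric generic fibre of $X\to S$ is the Jacobian of a curve, respectively of a hyperelliptic curve. For every sufficiently large prime $p$ that splits completely in $F$, there is a superspecial curve, respectively a superspecial hyperelliptic curve, of genus $4$ in characteristic $p$.
\end{proposition}

\begin{proof}
Spread out $X\to S$ over a localization of the ring of integers of a number field. Spread out \eqref{tensor} and the isomorphism that follows it over a finitely generated extension of that ring. For large $p$ we obtain the same data on a smooth projective connected curve $S_p$ over $\overline{\FF}_p$. By constructibility, the number of points of $S_p$ whose fibre is not a Jacobian of the required kind is bounded independently of $p$. It suffices to show that the number of superspecial points of $S_p$ tends to infinity with $p$.

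We first show that the generic fibre over $S_p$ is ordinary. We may assume that $D$ is unramified above $p$. Choose a totally imaginary quadratic extension $L/F$ which is split at all places above $p$ and non-split at all places where $D$ ramifies. Then $L$ embeds in $D$ and defines a CM point of $S$. The Hodge cocharacter of this point factors through a torus that splits over the Galois closure of $L$. The prime $p$ splits completely in that closure. By the Shimura--Taniyama formula \cite{Tat}, the fibre at this point has ordinary reduction at every place above $p$. Since $S$ is proper, $S_p$ has an ordinary point.

Let $\calK\subset\calH$ be the conjugate subbundle on $S_p$. It is isomorphic to the Frobenius pullback of $\calH/\mathrm{Fil}^1\calH$. The $a$-number of the fibre at $s$ is $\dim(\calK_s\cap\mathrm{Fil}^1\calH_s)$. Let $\psi$ be the $p$-curvature of $\calH$ at the generic point, evaluated on a nonzero vector field. Katz's formula \cite[Theorem 3.2]{Kat} says that $\psi$ kills $\calK$ and has image in $\calK$. It also expresses the induced map $\calH/\calK\to\calK$ as the Frobenius pullback of the Kodaira--Spencer map, up to sign. The latter is an isomorphism, so
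$$\psi^2=0,\qquad \ker\psi=\calK .$$

On the other hand, $\psi=\psi_\calV\otimes1+1\otimes\psi_\calW$ with $\psi_\calV$ of trace zero. Comparing eigenvalues shows that $\psi_\calV$ and $\psi_\calW$ are nilpotent. If $\psi_\calV=0$, then $\calK=\calV\otimes\ker\psi_\calW$ meets $\calL\otimes\calW$ nontrivially. This contradicts ordinarity. So $\psi_\calV$ and $1$ are linearly independent, and
$$0=\psi^2=2\,\psi_\calV\otimes\psi_\calW+1\otimes\psi_\calW^2$$
forces $\psi_\calW=0$. Hence $\calK=\calN\otimes\calW$, where $\calN\subset\calV$ is the horizontal line subbundle with generic fibre $\ker\psi_\calV$.

Since $\deg\calW=0$, we get $\deg\calN=-p\deg\calL$. The map $\calN\to\calV/\calL$ is nonzero by ordinarity, so it has $(p-1)\deg\calL$ zeros counted with multiplicity. At a zero we have $\calN_s=\calL_s$. The zero is simple, because $\calN$ is horizontal while the connection moves $\calL$ to first order. Finally, $\calK_s=\mathrm{Fil}^1\calH_s$ at each zero, so the fibre is superspecial. Thus $S_p$ has $(p-1)\deg\calL$ superspecial points.
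\end{proof}

\section{Applying the Constructions}\label{applying}

\subsection{Three solutions in singular moduli}

Write $\lambda_i=m_i^2$ and put
$$A=\frac{m_1m_2m_3}{m_0},\qquad W=\frac{w(m_1)w(m_2)w(m_3)}{w(m_0)} .$$
The first equation of \eqref{rel} holds by definition. Since $1-m^2=2m\,w(m)$, the second becomes
\begin{equation}\label{unit}
A+A^{-1}-2=4W .
\end{equation}
Consider the following three choices. The last two columns are computed from Lemma~\ref{moduli} and \eqref{landen}.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|cc}
 & m_1&m_2&m_3&m_0&A&W\\ \hline
\mathrm{I}& 1/k_{10}&l_{10}&k_4&-1/k_4&-1&-1\\
\mathrm{II}& k_{30}&l_{30}&1/k_6&1/l_6&k_6^2&w_6^2\\
\mathrm{III}& 1/k_{42}&l_{42}&k_{18}&1/k_{18}&\eta^{-2}&1
\end{array}
$$
Each row satisfies \eqref{unit}. The two differences that occur in Proposition~\ref{four} are as follows.
$$
\renewcommand{\arraystretch}{1.3}
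\begin{array}{c|cc}
 &\lambda_3-\lambda_0&\lambda_3-A\\ \hline
\mathrm{I}&-24\sqrt2&6\eta^{-2}\\
\mathrm{II}&4\sqrt6\,\varepsilon^2&4\sqrt6\,\eta^3\\
\mathrm{III}&-28\sqrt2\,\delta^3&-4(6\sqrt3+7\sqrt2)\,\eta^{-4}\varepsilon^{-2}
\end{array}
$$
Since $(6\sqrt3+7\sqrt2)(6\sqrt3-7\sqrt2)=10$, all six entries are units at the places above any prime $p>7$.

\begin{proposition}\label{cm}
There is a maximal curve of genus $4$ over $\FF_{p^2}$ in each of the following cases.
\begin{enumerate}
\item[(I)] $p\equiv19\pmod{24}$ and $\leg5=-1$.
\item[(II)] $p\equiv13$ or $19\pmod{24}$ and $\leg5=1$.
\item[(III)] $p\equiv13\pmod{24}$ and $\leg7=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In all cases $p>7$, $\leg2=-1$ and $\leg{-3}=1$. In the three cases we therefore have, respectively,
$$\leg{-10}=\leg{-4}=-1,\qquad \leg{-30}=\leg{-6}=-1,\qquad \leg{-42}=\leg{-18}=-1 .$$
Reduce the corresponding row at a place above $p$. By Lemma~\ref{moduli}, the $\lambda_i$ reduce to elements different from $0$ and $1$. By Section~\ref{facts}(a) and (b), these elements are supersingular parameters and lie in $\FF_{p^2}$. The number $A\in\ZZ[\sqrt2,\sqrt3]$ also reduces into $\FF_{p^2}$. By the second table, Proposition~\ref{four} applies with $K=\FF_{p^2}$. It gives a curve of genus 4 whose Jacobian is isogenous to $\prod E^c_{\lambda_i}$.

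It remains to check \eqref{sign}. Since $\lambda_3$ and $\lambda_3-1$ are squares, \eqref{twist} shows that $c$ has the same square class as $\lambda_3-\lambda_0$. An element of $\FF_{p^2}^*$ is a square exactly when its norm to $\FF_p$ is a square. In particular $\delta$ is a square, because it lies in $\FF_p$ or has norm 1. So $c$ has the class of $\sqrt d$, where $d=2$ in cases (I) and (III), and $d=6$ in case (II).

If $p\equiv19\pmod{24}$, then $\sqrt6\in\FF_p$, and $\sqrt2$ has norm $-2$, which is a residue. Hence $c$ is a square. If $p\equiv13\pmod{24}$, then $d$ and $-d$ are both non-residues, and $c$ is a non-square. In both cases \eqref{sign} holds. All four elliptic factors are therefore maximal, and so is the curve.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $p\geq5$ with $p\neq7$.

Suppose that $p\equiv2\pmod3$, the case of \cite{Kud}. The curve $y^3=x^6+1$ has genus 4. It is covered by the Hermitian curve $Y^{p+1}=X^{p+1}+1$ through $x=X^{(p+1)/6}$ and $y=Y^{(p+1)/3}$, so it is maximal.

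Suppose that $p\equiv\pm1\pmod8$. Proposition~\ref{quat} gives a superspecial hyperelliptic curve, and this curve has a maximal model.

All other primes satisfy $p\equiv13$ or $19\pmod{24}$. Proposition~\ref{cm} covers them unless
\begin{equation}\label{left}
p\equiv13\pmod{24}\qquad\text{and}\qquad\leg5=\leg7=-1 .
\end{equation}
By quadratic reciprocity, \eqref{left} describes exactly the six listed classes modulo 840. This proves (1).

Bouchet, Hanselman, Pieper and Schiavone \cite{BHPS} construct two families of curves of genus 4 whose Jacobians are parametrized by Shimura curves of Mumford type. The first family is hyperelliptic and belongs to the triangle group $(2,3,7)$, with $F=\QQ(\cos\frac{2\pi}7)$. The second belongs to the triangle group $(2,3,9)$, with $F=\QQ(\cos\frac{2\pi}9)$. A prime splits completely in these fields exactly when $p\equiv\pm1\pmod 7$, respectively $p\equiv\pm1\pmod 9$. Proposition~\ref{mumford} now gives (3), and together with Section~\ref{facts}(d) it gives (2).

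Part (2) removes the classes 13 and 517 from the list, up to finitely many primes. This leaves four of the 192 invertible classes modulo 840, a set of density $1/48$. The primes in these four classes are equidistributed among $1$, $4$ and $7$ modulo 9. Part (3) therefore leaves a set of density $1/72$. \qed

\begin{remark}
If $p\equiv13\pmod{24}$, the curve $y^2=x^{13}+x$ of genus 6 is superspecial. Indeed, every exponent in $(x^{13}+x)^{(p-1)/2}$ is congruent to 6 modulo 12, while $ip-j\equiv i-j\not\equiv6$ for $1\leq i,j\leq6$. Hence for \emph{every} prime $p>7$ there is a maximal curve over $\FF_{p^2}$ of genus 4 or 6.
\end{remark}

The primes in \eqref{left} are inert in $\QQ(\sqrt{-d})$ for $d=2,5,6,7,15,21,70,210$. A positive answer to the following question would therefore give superspecial curves of genus 4 for all sufficiently large $p$.

\begin{question}\label{que}
Is there a curve of genus 4 over $\overline{\QQ}$ whose Jacobian is isogenous to a product of elliptic curves, each with complex multiplication by one of these eight fields?
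\end{question}

\subsection{An explicit computation}

We illustrate row III for $p=37$. Write $\FF_{37^2}=\FF_{37}(r)$ with $r^2=2$. Choose the place with $\sqrt2\mapsto r$, $\sqrt3\mapsto15$ and $\sqrt7\mapsto9$. Then
$$k_{18}=1-6r,\qquad k_{42}=-7+14r,\qquad l_{42}=14-2r,$$
and hence
$$\lambda_0=4+26r,\quad \lambda_1=7-r,\quad \lambda_2=19+18r,\quad \lambda_3=-1-12r,\quad A=3-2r .$$
Relation \eqref{rel} can be checked directly:
$$\lambda_1\lambda_2\lambda_3=\lambda_0A^2=-1-13r,\qquad \prod_{i=1}^3(1-\lambda_i)=(1-\lambda_0)(1-A)^2=10+8r .$$
The $j$-invariants of $E_{\lambda_0},\dots,E_{\lambda_3}$ are $3+10r$, $3-10r$, $8$ and $3+10r$. They are roots of $(j-8)(j^2-6j-6)$, the supersingular polynomial in characteristic 37. The twisting factor is $c=15-17r$. Its norm is 17, a non-residue modulo 37, as \eqref{sign} requires. The resulting curve of genus 4 has
$$37^2+1+8\cdot37=1666$$
rational points over $\FF_{37^2}$.

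\end{document}
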